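\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\PGL}{\mathrm{PGL}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
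\title{Hypergeometric trace formulas for Hecke operators: all good primes and the exact range of quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Li, Long and Tu expressed the trace of $T_p$ by hypergeometric character sums for five triangle groups and almost all $p$. We determine the Shimura curves, up to commensurability, for which a formula of this kind exists. They are those whose quaternion algebra is defined over one of Takeuchi's thirteen fields and has discriminant divisible by one of his discriminants for that field. This gives infinitely many commensurability classes, among them all classes over $\Q$. For these we prove a formula at arbitrary level and at every prime of good reduction. At primes dividing the order of a vertex of the triangle, the Gauss hypergeometric sum is replaced by a confluent sum of Kummer, Bessel, Weber or Airy type.
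\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
This paper determines the quaternion algebras whose Hecke traces can be written in terms of hypergeometric character sums, and gives the formulas at every prime of good reduction.

Such formulas were first found one level at a time, by Ahlgren and Ono \cite{AO}, Frechette, Ono and Papanikolas \cite{FOP}, Fuselier \cite{Fu} and Lennon \cite{Le}, among others. Following Ihara \cite{Ih}, they matched the Eichler--Selberg formula with counts of elliptic curves. Hoffman, Li, Long and Tu \cite{HLLT} used instead an isomorphism between an automorphic sheaf and a hypergeometric sheaf. Their Theorem 1 gives the trace of $T_p$, for almost all $p$ and all even weights at least $4$, for the groups $(2,3,\infty)$, $(2,4,\infty)$, $(2,6,\infty)$, $(2,\infty,\infty)$ and $(2,4,6)$. It passes to a subgroup when the covering map is known explicitly. Two quaternion algebras are covered in this way.

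We extend that theorem in three respects.
\begin{itemize}
\item[1.] No good prime is excluded. When $p$ divides the order of a vertex, vertices collide modulo $p$ and the automorphic sheaf becomes wildly ramified. We identify it with a confluent hypergeometric sheaf in every such case.
\item[2.] The group need not be commensurable with a triangle group, and no equation of the curve is needed. For instance, every Shimura curve $X_0^D(N)$ over $\Q$ is covered.
\item[3.] We prove that no quaternion algebra outside our list has such a formula.
\end{itemize}

At tame primes our argument is a variant of that of \cite{HLLT}; see also \cite{DFLST,GPR} for the rank two hypergeometric families involved. For $(2,3,\infty)$ and $p=2,3$, the relation with Kloosterman sums is known from Katz and Livn\'e \cite{KL}; see also \cite{Ha}. The second item develops the Eichler--Selberg method of the papers cited above.

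\subsection{Main results}\label{ss:main}
Let $F\subset\R$ be a totally real field, and let $B$ be a quaternion algebra over $F$ of discriminant $D$, split at the given real place and at no other. Put $G=B^\times/F^\times$. A \emph{level} is a compact open subgroup $U=\prod_vU_v$ of $G(\A_f)$, where $\A_f$ denotes the finite adeles of $F$. Let $X_U$ be the canonical model over $F$ of $G(F)\backslash\mathfrak H^\pm\times G(\A_f)/U$, with its cusps added. For even $k$, let $S_{k+2}(U)$ be the sum of the spaces of cusp forms of weight $k+2$ on its components.

A prime $\p$ of $F$, above $p$, is \emph{good} if $\p\nmid D$ and $U_\p$ is conjugate to $\PGL(O_\p)$. Let $T_\p$ be the adelic Hecke operator. For $F=\Q$ it is $p^{-k/2}$ times the classical one. For $q=N\p^r$ put
\[
\Phi_q=y_1^r+y_2^r,\qquad\text{where formally}\quad y_1+y_2=T_\p,\quad y_1y_2=N\p .
\]
Thus $\Phi_{N\p}=T_\p$, and the traces of the $\Phi_q$ determine the eigenvalues of $T_\p$. For $g\in\PGL$ put $a(g)=(\operatorname{tr}g)^2/\det g-2$. Define polynomials $P_k$ by $P_k(u+u^{-1})=\sum_{|j|\le k/2}u^j$.

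Takeuchi \cite{T2} found the nineteen algebras $B_0$ which give arithmetic triangle groups; see also \cite[Table 2.1]{NS}. Table \ref{t:1} lists their fields, their discriminants $D_0$, and the Fuchsian group $\Gamma$ given by the normalizer of a maximal order. Here $F_n=\Q(\cos\pi/n)$, and $v_l$ is the unique prime above $l$. Let $U_0$ be the adelic normalizer of that order. In each row the narrow class group is trivial or generated by $D_0$, so $X_{U_0}$ is the connected curve attached to $\Gamma$.

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c|l||c|c|c|l|}\hline
F&D_0&\Gamma&\text{wild good }p&F&D_0&\Gamma&\text{wild good }p\\\hline
\Q&1&(2,3,\infty)&2,3\ \text{Be}&F_7&1&(2,3,7)&2,3,7\ \text{Be}\\
\Q&6&(2,4,6)&&F_9&1&(2,3,9)&2\ \text{Be};\ 3\ \text{Ai}\\
\Q(\sqrt2)&v_2&(2,3,8)&3\ \text{Be}&F_9&v_2v_3&(2,4,18)&\\
\Q(\sqrt3)&v_2&(2,3,12)&3\ \text{Ku}&F_{11}&1&(2,3,11)&2,3,11\ \text{Be}\\
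\Q(\sqrt3)&v_3&(2,4,12)&2\ \text{We}&F_8&v_2&(2,3,16)&3\ \text{Be}\\
\Q(\sqrt5)&v_2&(2,4,5)&5\ \text{Be}&F_{10}&v_2&(2,5,20)&5\ \text{Ku}\\
\Q(\sqrt5)&v_3&(2,5,6)&2\ \text{Ku};\ 5\ \text{Be}&F_{12}&v_2&(2,3,24)&3\ \text{Ku}\\
\Q(\sqrt5)&v_5&(2,3,10)&2\ \text{Ku};\ 3\ \text{Be}&F_{15}&v_3&(2,5,30)&2,5\ \text{Ku}\\
\Q(\sqrt6)&v_2&(3,4,6)&3\ \text{Ku}&F_{15}&v_5&(2,3,30)&2,3\ \text{Ku}\\
\Q(\sqrt2,\sqrt5)&v_2&(2,5,8)&5\ \text{Be}&&&&\\\hline
\end{array}
\]
\caption{Takeuchi's algebras and the types of their wild primes}\label{t:1}
\end{table}

Let $\Gamma$ be a group in Table \ref{t:1}, or one of $(2,\infty,\infty)=\Gamma_0(2)$, $(2,4,\infty)=\Gamma_0(2)^+$ and $(2,6,\infty)=\Gamma_0(3)^+$. Let $U$ be its level. A good prime has type Ga (Gauss) if $p$ divides the order of no elliptic point. The other good primes have type Ku, Be, We or Ai (Kummer, Bessel, Weber, Airy), as shown in Table \ref{t:1}; in addition $p=2$ has type Ku for $(2,6,\infty)$. Table \ref{t:2} names the orders of the vertices and fixes further notation. In type Ga the vertices are labelled arbitrarily.

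\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
\text{type}&\text{colliding vertices}&\text{surviving vertices}&\Lambda_q&d&\beta_0\\\hline
\text{Ga}&\text{none}&e_0,e_1,e_\infty&\F_q\setminus\{0,1\}&3&\{\frac12+\frac1{2e_1}\pm\frac1{2e_\infty}\}\\
\text{Ku}&p,\ e_\infty\quad(p\mid e_\infty)&e_0,e_\infty&\F_q^\times&2&\{\frac1{2e_\infty}\}\\
\text{Be}&2,\ \max(p,3)&e_0&\F_q^\times&1&\emptyset\\
\text{We}&2,4,12&12&\F_q&1&\\
\text{Ai}&2,3,9&\text{none}&\F_q&1&\\\hline
\end{array}
\]
\caption{The five types. In types Ku and Be, $e_0$ is the order of the remaining vertex.}\label{t:2}
\end{table}

\emph{The character sums.} Fix a prime $\fP\mid\p$ of $\overline\Q\subset\CC$, with Teichm\"uller character $\omega$. Parameters lie in $\Z_{(p)}/\Z$. A rational number stands for its component in this direct summand of $\Q/\Z$, and $1/\infty=0$. Let $Q$ be a power of $p$ and $\alpha$ a multiset of parameters stable under multiplication by $Q$. To each orbit, of length $n$ and containing $b$, attach the field $\F_{Q^n}$ and its character $\omega^{(Q^n-1)b}$. Let $A_\alpha$ be the product of these fields and $\chi_\alpha$ the product of these characters. For a nontrivial additive character $\psi$ of $\F_Q$, the hypergeometric sum of Katz \cite{K}, in the form used by Beukers \cite{Bk}, is
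\[
H_Q(\alpha,\beta;\lambda)=\sum_{x\in A_\alpha^\times,\ y\in A_\beta^\times,\ Nx=\lambda Ny}\chi_\alpha(x)\chi_\beta(y)^{-1}\psi(\Tr x-\Tr y).
\]
In types Ga, Ku and Be put
\[
\alpha=s+\Big\{\pm\frac1{2e_0}\Big\},\qquad\beta=s+\beta_0,\qquad H_Q(\lambda)=H_Q(\alpha,\beta;\lambda).
\]
The shift $s$ and a sign $\epsilon$ are chosen so that multiplication by $\epsilon q$ preserves $\alpha$ and $\beta$, with $\epsilon=1$ in type Be. We shall see that this is always possible. If $\epsilon=-1$, we take $\psi$ on $\F_{q^2}$ to be trivial on $\F_q$.

The last two types use Witt vectors of length two:
\[
\text{Ai:}\quad H_Q(\lambda)=\sum_{x\in\F_Q}\Psi(x,\lambda x),\qquad\quad
\text{We:}\quad H_Q(\lambda)=\sum_{x\in\F_Q^\times}\omega(x)^{(Q-1)/3}\Psi(x,\lambda x).
\]
In type Ai, $\Psi$ is the trace to $W_2(\F_3)=\Z/9$ followed by a faithful character, and $\epsilon=1$. In type We, $\Psi$ is the trace to $W_2(\F_4)$ followed by a faithful character of $W_2(\F_4)/W_2(\F_2)$, and $\epsilon=(-1)^r$. In all types put, for $\lambda\in\Lambda_q$,
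\begin{equation}\label{e:a}
a(\lambda)=\begin{cases}q^{-d}\,|H_q(\lambda)|^2-2&\text{if }\epsilon=1,\\-q^{-d}H_{q^2}(\lambda)&\text{if }\epsilon=-1.\end{cases}
\end{equation}

\emph{The singular terms.} These come from at most three finite sets $C\subset\PGL(\CC)$.
\begin{itemize}
\item[(i)] Let $z$ be a surviving elliptic vertex, of order $e$ and with CM field $K_z\subset B$. If $\p$ splits in $K_z$, let $\varpi\in G(\A_f)$ be a uniformizer at one prime of $K_z$ above $\p$. There is a $\gamma\in K_z^\times$ with image in $\varpi U$, and we put $u=\gamma/\bar\gamma$. Otherwise put $u=1$. Take $C=\{\diag(\zeta u^r,1):\zeta^e=1\}$, unless $\p$ is nonsplit and $r$ is odd; then $C$ consists of $e$ involutions.
\item[(ii)] In types Be and Ai there is one more set. Let $I$ be $A_4$ if $p=2$, dihedral of order $2p$ in type Be with $p$ odd, and dihedral of order $18$ in type Ai. It has index two in its normalizer $N(I)$. Take $C=I$ for even $r$ and $C=N(I)\setminus I$ for odd $r$.
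\end{itemize}
For a function $\varphi$ write
\[
\cS_q(\varphi)=\sum_{\lambda\in\Lambda_q}\varphi(a(\lambda))+\sum_C\frac1{|C|}\sum_{g\in C}\varphi(a(g)).
\]

\begin{theorem}\label{T1}
Let $\Gamma$ be one of the twenty-two groups above, and $c$ its number of cusps. For every good prime $\p$, every $q=N\p^r$ and every even $k\ge2$,
\[
-\Tr(\Phi_q\mid S_{k+2}(\Gamma))=\cS_q(P_k)+c\,q^{-k/2}.
\]
\end{theorem}

For the five groups of \cite{HLLT}, their term $a_\Gamma(\lambda,p)$ equals $p(1+a(\lambda))$ once the coordinates are matched, since both are the same Frobenius trace.

As an illustration take $\Gamma=(2,3,9)$ and $q=3$. The three sums are $1+2\cos(2\pi j/9)$ with $j=1,4,7$. For $k=2,4,\dots,12$ the sum of the $P_k(a(\lambda))$ is $0,-1,0,-1,\frac83,-1$, and the singular term is $0,1,0,1,0,1$. This agrees with the vanishing of $S_{k+2}(\Gamma)$ for $k=2,4,6,8,12$, and shows that $T_{v_3}$ acts on the line $S_{12}(\Gamma)$ by $-8/3$.

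The same sums compute the traces for infinitely many other algebras.

\begin{theorem}\label{T2}
Let $(F,D_0)$ be a row of Table \ref{t:1}, with its sums $\cS_q$. Let $B/F$ have discriminant $D$ divisible by $D_0$. Let $U$ be any level such that, for $v\nmid D_0$, the group $U_v$ lies in the image of the units of a maximal order. For every good prime $\p$, every $q=N\p^r$ and every even $k\ge2$,
\begin{equation}\label{e:T2}
-\Tr(\Phi_q\mid S_{k+2}(U))=\cS_q(w_UP_k)+c\,q^{-k/2}.
\end{equation}
Here $c$ is the number of $\F_q$-rational cusps. The weight $w_U\ge0$ is independent of $k$ and bounded in terms of $U$. For $a\ne\pm2$ it is the finite product \eqref{e:w} of local factors, which do not depend on $\p$ or $q$. Moreover:
\begin{enumerate}
\item For $k=0$ the right side of \eqref{e:T2} is $\#X_U(\F_q)$.
\item If $U_\p$ is replaced by $\Gamma_0(\p^e)$, $e\ge1$, and $\Phi_q$ by the $r$th power of Atkin's operator, then \eqref{e:T2} holds with the same $w_U$ and $c$, provided that only the terms with $\ord_\p a<0$ are kept in $\cS_q$.
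\end{enumerate}
\end{theorem}

The weights are elementary. Each value $a\neq\pm2$ occurring in $\cS_q$ lies in $F$, and $K=F(\sqrt{a^2-4})$ is a CM field. Let $\eta_v=1,-1,0$ according as $v$ is split, inert or ramified in $K$, and put
\begin{equation}\label{e:M}
M_v=1+(Nv-\eta_v)\frac{Nv^{n_v}-1}{Nv-1},\qquad 2n_v=\ord_v(a-2)-\ord_v\operatorname{disc}(K/F).
\end{equation}
If $U$ comes from the units of an Eichler order of squarefree level $\mathfrak n$, then
\begin{equation}\label{e:Eichler}
w_U(a)=\prod_{v\mid D_0}\big(1+(-1)^{\ord_v(a+2)}\big)\prod_{v\mid D/D_0}\frac{1-\eta_v}{M_v}\prod_{v\mid\mathfrak n}\Big(2-\frac{1-\eta_v}{M_v}\Big).
\end{equation}

Over $\Q$, $F_7$, $F_9$ and $F_{11}$, Theorem \ref{T2} applies to every $B$. In general its hypothesis on $B$ cannot be removed, even if one asks for much less.

\begin{defn}\label{d:1}
The curve $X_U$ \emph{has a hypergeometric trace formula} if there are finitely many data $(\alpha_i,\beta_i)$, each consisting of two disjoint pairs in $\Q/\Z$, an integer $J$ and a number field $L$ with the following property. For each large prime $p$ split completely in $L$, there are primes $\fP\mid\p\mid p$ and complex numbers $w_i(\lambda),b_j,x_j$, with $|w_i(\lambda)|\le J$, such that for all even $k\ge2$
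\begin{equation}\label{e:def}
-\Tr(T_\p\mid S_{k+2}(U))=\sum_i\sum_{\lambda\in\F_p\setminus\{0,1\}}w_i(\lambda)P_k\big(a_i(\lambda)\big)+\sum_{j=1}^Jb_jx_j^{k/2},
\end{equation}
where $a_i(\lambda)=p^{-3}|H_p(\alpha_i,\beta_i;\lambda)|^2-2$.
\end{defn}

The data need not come from arithmetic groups. The formulas of \cite[Theorem 1]{HLLT} have this shape. So do their pullbacks along coverings, where $w_i(\lambda)$ counts the rational points in a fiber.

\begin{theorem}\label{T3}
For a quaternion algebra $B$ over a totally real field $F$, split at exactly one real place, the following are equivalent.
\begin{enumerate}
\item Some $X_U$ has a hypergeometric trace formula.
\item Every $X_U$ with $U$ in the image of the units of a maximal order has one.
\item Table \ref{t:1} has a row $(F,D_0)$ with $D_0\mid D$.
\end{enumerate}
\end{theorem}

The proofs are organized as follows. In \S\ref{s:2} we write the trace in two ways, by the Grothendieck--Lefschetz formula and by the Eichler--Selberg formula. In \S\ref{s:3} we determine the inertia groups modulo $\p$. In \S\ref{s:4} this information and rigidity identify the automorphic sheaf. We work projectively, which removes all twisting characters. The singular fibers are treated in \S\ref{s:5}, completing the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in \S\ref{s:6}, and \S\ref{s:7} contains numerical checks.

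\section{Automorphic sheaves}\label{s:2}
\subsection{$\ell$-adic automorphic sheaves}
In this section $B$ and $U$ are arbitrary and $\p$ is good. Fix $\ell\ne p$ and an isomorphism $\CC\cong\overline\Q_\ell$. These determine a prime $\fl$ of $F$ and an inclusion $U_\fl\subset\PGL(\overline\Q_\ell)$. Replacing $U_\fl$ by its open normal subgroups gives a tower of curves $X_{U'}\to X_U$ with Galois group $U_\fl$. The representation $\operatorname{Sym}^k\otimes\det^{-k/2}$, whose character is $P_k(a(g))$, defines a lisse sheaf away from the elliptic points and cusps. Let $V^k$ be its direct image on $X_U$. We use two known results.
\begin{itemize}
\item[(A1)] Each $X_{U'}$ has a smooth projective model over $O_\p$. The cusps form an \'etale divisor which does not meet the closures of the elliptic points. The tower is tame along it, with unipotent monodromy. See \cite{C1,KM}; the statements there pass to our curves because a finite quotient of a smooth curve over $O_\p$ is smooth.
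\item[(A2)] The trace of the $r$th power of the geometric Frobenius at $\p$ on $H^1(X_{U,\overline F},V^k)$ is $\Tr(\Phi_q\mid S_{k+2}(U))$. See \cite{D1,Oh,C2}.
\end{itemize}

Take $U'$ so small that $X_{U'}$ has no elliptic points and its components have genus at least two. A nontrivial automorphism of such a component remains nontrivial modulo $\p$ \cite[Theorem 1.11]{DM}. Hence $U/U'$ acts generically freely on the special fiber of $X_{U'}$. We use the quotient model of $X_U$; its special fiber $X$ is then the quotient of that of $X_{U'}$. The next lemma is familiar from the lifting of wild coverings \cite{Be}.

\begin{lemma}\label{l:art}
Let $x$ be a noncuspidal geometric point of $X$, with inertia group $I\subset U/U'$. Let $E_x$ be the set of elliptic points reducing to $x$. Each $z\in E_x$, of order $e_z$, determines up to conjugacy a cyclic subgroup $I_z\subset I$ of order $e_z$. Every nontrivial element of $I$ is conjugate into some $I_z$, and the Artin conductor of a representation $W$ of $I$ is
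\[
\operatorname{art}(W)=\sum_{z\in E_x}\operatorname{codim}W^{I_z}.
\]
\end{lemma}

\begin{proof}
The group $I$ acts on the residue disc of a point above $x$, with coordinate $t$, and the quotient is the residue disc of $x$. The points with nontrivial stabilizer therefore form an $I$-set $\coprod_zI/I_z$. For $g\ne1$ the series $g(t)-t$ is nonzero modulo $\fP$. By Weierstrass preparation, its order of vanishing modulo $\fP$ is its number of zeros in the disc. These zeros are simple, since $g$ has finite order and the characteristic is zero. So $g$ has a fixed point, and the Artin character agrees at $g$ with the character of $\sum_z(\CC[I]-\CC[I/I_z])$. Both characters are orthogonal to the trivial one, so they are equal.
\end{proof}

Applied with $U'$ in place of $U$, the lemma shows that the tower above $X_{U'}$ is \'etale away from the cusps. Thus the inertia group $I_x\subset U_\fl$ of the whole tower is finite and isomorphic to $I$. For a noncuspidal $x\in X(\F_q)$, the Frobenius elements at $x$ form a coset $C_x$ of $I_x$ in its normalizer. At a rational cusp, Frobenius acts on the unipotent inertia group through the cyclotomic character, and hence on the stalk of $V^k$ by $q^{-k/2}$.

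The components of the geometric generic and special fibers of each $X_{U'}$ correspond. So the geometric monodromy is the same on both fibers, and it is Zariski dense in $\PGL$. Apply base change on $X_{U'}$, take $U/U'$-invariants, and use (A2) and the Grothendieck--Lefschetz formula. For even $k\ge2$ this gives
\begin{equation}\label{e:GL}
-\Tr(\Phi_q\mid S_{k+2}(U))=\sum_{x\in X(\F_q)\text{ noncuspidal}}\frac1{|C_x|}\sum_{g\in C_x}P_k(a(g))+c\,q^{-k/2}.
\end{equation}

\subsection{The Eichler--Selberg formula}
Give each $U_v$ volume one, and let $f\in C_c^\infty(G(\A_f))$. Call $\gamma\in G(F)$ \emph{elliptic} if it generates a CM extension of $F$. Let $G_\gamma$ be its connected centralizer, and $O_\gamma(f)$ the orbital integral over $G_\gamma(\A_f)\backslash G(\A_f)$. Put $\iota_\gamma=2$ if $\gamma$ is an involution and $\iota_\gamma=1$ otherwise. Define
\[
m_f(a)=\sum_{a(\gamma)=a}\iota_\gamma^{-1}\operatorname{vol}\big(G_\gamma(F)\backslash G_\gamma(\A_f)\big)O_\gamma(f)\quad(a\ne2),\qquad m_f(2)=\tfrac12\chi(U)f(1).
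\]
The sum is over elliptic conjugacy classes, and has at most one term if $a\ne-2$. The number $\chi(U)$ is the orbifold Euler characteristic of $X_U$ minus its cusps. The trace formula \cite[Theorem 6.1]{Ar} states that, on forms of any sufficiently small level,
\begin{equation}\label{e:ES}
\delta_{k,0}\Tr(f\mid H^0)-\Tr(f\mid S_{k+2})=\sum_am_f(a)P_k(a)+h_k(f).
\end{equation}
Here $H^0$ is the space of functions on the set of components. The hyperbolic term $h_k(f)$ vanishes unless $B=\mathrm M_2(\Q)$. In that case it depends only on the orbital integrals of $f$ on the split torus.

Let $t_j$ be the characteristic function of the classes in $\PGL(F_\p)$ of integral matrices whose determinant has valuation $j$. The operator $\Phi_q$ is given by $f=1_{U^\p}\otimes(t_r-N\p\,t_{r-2})$, and for this $f$ we write $m_U=m_f$. Only $\diag(q^{\pm1},1)$ contributes to $h_k(f)$, which is therefore a constant multiple of $q^{-k/2}$.

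We have $P_k(2)=k+1$, and $P_k(u+u^{-1})=(u^{k/2+1}-u^{-k/2})/(u-1)$ for $u\neq1$. So the functions $k\mapsto P_k(a)$ and $k\mapsto q^{-k/2}$ on even $k\ge2$ are linearly independent. Comparing \eqref{e:GL} with \eqref{e:ES}, we find
\begin{equation}\label{e:mass}
m_U(a)=\sum_x\frac{\#\{g\in C_x:a(g)=a\}}{|C_x|},\qquad h_k(f)=c\,q^{-k/2}.
\end{equation}

\section{Groups}\label{s:3}
In \S\S\ref{s:3}--\ref{s:5}, $\Gamma$ is a group of Theorem \ref{T1}. Its vertices are $F$-rational: their orders are distinct, except for the two cusps of $X_0(2)$, which are rational. Hence $X\cong\mathbb P^1$. Let $X^\circ\subset X$ be the complement of the reductions of the vertices, and let
\[
\rho:\pi_1(X^\circ)\longrightarrow\PGL(\overline\Q_\ell)
\]
be the monodromy of the tower. If $I_x$ is cyclic, the ratio of the two eigenvalues is a faithful character $\xi$ of $I_x$, defined up to inversion. The \emph{exponent} of a finite order character of inertia is the parameter of the Kummer sheaf which gives its prime-to-$p$ part.

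\begin{prop}\label{p:inertia}
The vertices collide as shown in Table \ref{t:2}, and $\rho$ is tame away from the point of collision.
\begin{enumerate}
\item If $x$ is the reduction of a surviving elliptic vertex $z$, then $I_x=I_z$, and $\xi$ has exponent $\pm1/e_z$.
\item At the point of collision, $\xi$ has Swan conductor $1$ in type Ku and $2$ in type We.
\item In types Be and Ai, the inertia group at the point of collision is the group $I$ of \S\ref{ss:main}(ii). There $\Ad\rho$ has Swan conductor $1$ and $3$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be noncuspidal, with $I=I_x\ne1$, and put $m=|E_x|$. Lemma \ref{l:art} gives $\operatorname{art}(\Ad)=2m$. The invariants of $I$ in $\Ad$ have codimension $2$ if $I$ is cyclic, and $3$ otherwise. Since finite tame inertia groups are cyclic, $x$ is tame exactly when $m=1$. So there is at most one wild point, and every elliptic vertex of order divisible by $p$ reduces to it. It exists only if there is such a vertex, because an element of order $p$ is conjugate into some $I_z$. If $I$ is cyclic, then a generator lies in some $I_z$, so $I=I_z$ for the vertex of largest order in $E_x$.

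Let $x$ be wild. Then $I$ is a finite subgroup of $\PGL(\CC)$ with a nontrivial normal Sylow $p$-subgroup and cyclic quotient. Hence $I$ is cyclic, or dihedral of order $2p^b$, or $A_4$ with $p=2$. In the noncyclic cases every element has prime power order. In the cyclic case Lemma \ref{l:art} gives two restrictions.
\begin{itemize}
\item[(a)] At least two of the $e_z$ are divisible by the full power of $p$ in $|I|$, because a character of order $p$ has conductor at least $2$.
\item[(b)] At most one $e_z$ is not a power of $p$, because a tame character has conductor at most $1$.
\end{itemize}

In types Ku and We, the set $E_x$ contains the vertex of order $e_\infty$ or $12$, and this order is not a prime power. So $I$ is cyclic. By (b) the vertex of order $e_0$ is not in $E_x$.

In types Be and Ai, (a) shows that $I$ is not cyclic. For odd $p$ it is dihedral. Each $e_z$ is the order of an element of $I$, and the orders of the maximal cyclic subgroups occur among the $e_z$. This determines $I$ and $E_x$. For $p=2$, the set $E_x$ contains a vertex of odd order, since $m\ge2$. So $I=A_4$ and that order is $3$. The Swan conductors now follow from $\operatorname{art}(\xi)=m$ and $\operatorname{art}(\Ad)=2m$.

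It remains to find the exponent in (1). Write $e_z=p^bn$ with $p\nmid n$, and center the coordinate $t$ at the point above $z$. An elliptic element acts on the tangent line at its fixed point in $\mathfrak H$ by the ratio of its eigenvalues. Hence $g(t)=\xi(g)^{\pm1}t+\cdots$. A uniformizer of $X$ at $x$ is $t^{e_z}$ times a unit, so modulo $\fP$ the group $I$ acts on its $n$th root by $\xi^{\pm p^b}$. Thus $p^b$ times the exponent is $\pm1/n$, as required.
\end{proof}

\section{Hypergeometric character sums}\label{s:4}
\subsection{Hypergeometric sheaves}
Each sum $H_Q(\lambda)$ runs over the fiber of a smooth morphism $\pi$ of relative dimension $d$, and its summand is the trace function of a rank one sheaf $\cL$. Put $\cH=R^d\pi_!\cL$. Let $\alpha,\beta$ be disjoint multisets of sizes $n\ge m$, so that $d=n+m-1$. Katz \cite[\S\S8.2, 8.4, 8.5]{K} proves the following about $\cH=\cH(\alpha,\beta)$.
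\begin{itemize}
\item[(H1)] On $\Gm$, with the point $1$ removed if $n=m$, we have $R\pi_!\cL\cong R\pi_*\cL\cong\cH[-d]$ by the natural maps. There $\cH$ is lisse of rank $n$, geometrically irreducible and pure of weight $d$.
\item[(H2)] $\cH$ is tame at $0$, with exponents $\alpha$. At $\infty$ it is the sum of a tame part with exponents $\beta$ and a part of rank $n-m$ with all slopes $1/(n-m)$. If $n=m$, the monodromy at $1$ is a tame pseudoreflection.
\item[(H3)] An irreducible lisse sheaf on $\Gm$ over $\overline\F_p$ which is tame at $0$ and has Swan conductor $1$ at $\infty$ is a multiplicative translate of some $\cH(\alpha,\beta)$ with $n>m$. It is not isomorphic to any nontrivial translate of itself.
\end{itemize}
Geometrically, a common shift of $\alpha$ and $\beta$ twists $\cH$ by a Kummer sheaf, and the dual of $\cH$ is obtained from $(-\alpha,-\beta,\bar\psi)$.

In types We and Ai, $\cH$ is the Fourier transform of $\cL_\chi\otimes\cL_{\Psi(x,0)}$, with $\chi$ cubic or trivial, respectively. This rank one sheaf has Swan conductor $p$ at $\infty$. Hence (H1) holds on $\A^1$, with rank $2$ and $d=1$ \cite[\S7.3]{K}.

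\subsection{Comparison over $\F_q$}
When $\epsilon=-1$, the sheaf $\cH$ is defined only over $\F_{q^2}$. It still determines the Frobenius classes over $\F_q$.

\begin{lemma}\label{l:desc}
Suppose that $X^\circ$ is identified over $\F_q$ with the base of $\cH$, and that $\rho$ is geometrically isomorphic to the projectivization of $\cH$. Then $a(\rho(\Frob_\lambda))=a(\lambda)$ for all $\lambda\in\Lambda_q$.
\end{lemma}

\begin{proof}
The geometric image of $\rho$ has trivial centralizer. So $\rho(\Frob_\lambda)$ is determined by its conjugation action on that image. If $\epsilon=1$, it follows that $\rho$ is the projectivization of $\cH$ over $\F_q$. The claim follows, since both eigenvalues of Frobenius have absolute value $q^{d/2}$.

Let $\epsilon=-1$. Give the tori with coordinates $x$ and $y$ the $\F_q$-structure in which Frobenius permutes the coordinates as $-q$ permutes $\alpha$ and $\beta$. In type We keep the usual structure. Then $\pi$ is defined over $\F_q$. The sheaf $\cL$ is pulled back, by an $\F_q$-morphism, from the Lang sheaf of a character $\theta$ of $Z(\F_{q^2})$, where $Z$ is the product of a torus with $\mathbb G_a$ or $W_2$. By our choices $\theta$ is trivial on $Z(\F_q)$, so its Frobenius conjugate is $\theta^{-1}$. Its induction to $Z(\F_{q^2})\rtimes\operatorname{Gal}(\F_{q^2}/\F_q)$ is therefore orthogonal. Thus $\cL\oplus\cL^{-1}$, with its symmetric pairing, descends to $\F_q$.

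By (H1), cup product gives a perfect $(-1)^d$-symmetric pairing $\langle\ ,\ \rangle$ on $R^d\pi_!(\cL\oplus\cL^{-1})$, with values in $\overline\Q_\ell(-d)$. The two summands are isotropic, and $\phi=\Frob_\lambda$ interchanges them. So $b(x,y)=\langle x,\phi y\rangle$ is a nondegenerate form on the stalk of $\cH$. Write $b(x,y)=\det(x,gy)$ with $g\in\mathrm{GL}_2$.

For $\gamma$ in the geometric fundamental group we have $b(\phi\gamma\phi^{-1}x,\gamma y)=b(x,y)$. Hence $g\gamma g^{-1}$ and $\phi\gamma\phi^{-1}$ agree up to a scalar, and so $g$ represents $\rho(\phi)$. Finally, compute $b(y,x)$ from the two expressions for $b$:
\[
b(y,x)=(-1)^dq^{-d}\,b(\phi^2x,y),\qquad b(y,x)=-b(g^2x,y)/\det g .
\]
Thus $g^2/\det g=-(-1)^dq^{-d}\phi^2$. The left side has trace $a(g)$, and $\phi^2$ has trace $(-1)^dH_{q^2}(\lambda)$.
\end{proof}

\subsection{Isomorphisms using rigidity}\label{ss:rigid}
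\begin{prop}\label{p:iso}
A pair $(\epsilon,s)$ as in \S\ref{ss:main} exists in types Ga, Ku and Be. In every type, and for all permitted choices of $\epsilon,s,\psi,\Psi$, the hypothesis of Lemma \ref{l:desc} holds in a suitable coordinate on $X$ over $\F_q$.
\end{prop}

\begin{proof}
We work over $\overline\F_p$, starting from a coordinate defined over $\F_q$. Let $\mathrm{Fr}$ be the map $\lambda\mapsto\lambda^q$. Since $\rho$ is defined over $\F_q$, we have $\mathrm{Fr}^*\rho\cong\rho$.

\emph{Type Ga.} Place the vertices of orders $e_0,e_1,e_\infty$ at $0,1,\infty$, and take $s=0$ for now. Both $\rho$ and $\cH$ are tame. By specialization they give representations of the topological fundamental group of $\mathbb P^1(\CC)\setminus\{0,1,\infty\}$, and they are determined by these. The first is the uniformizing representation of $\Gamma$. An irreducible local system with a pseudoreflection at $1$ is determined by its exponents at $0$ and $\infty$ \cite[3.5.4]{K}. So, up to twist and duality, the second is the monodromy of the Gauss equation with exponent differences $1/e_0,1/e_1,1/e_\infty$. By Schwarz's theorem the two agree projectively.

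It follows that $\mathrm{Fr}^*\cH\cong\cH\otimes\cM$ with $\cM$ tame of rank one. Both sides have a fixed line at $1$, so $\cM$ or $\cM\otimes\det\cH$ is unramified there. Thus $\mathrm{Fr}^*\cH=\cH(q\alpha,q\beta)$ is a Kummer twist of $\cH$ or of its dual. This means that
\begin{equation}\label{e:shift}
\epsilon q\alpha=\alpha+t,\qquad\epsilon q\beta=\beta+t
\end{equation}
for some $\epsilon$ and $t$. Any $s$ with $(1-\epsilon q)s=t$ is as required, and a shift does not change the projectivization.

In the other types, place the point of collision at $\infty$ and the remaining vertex, if any, at $0$. As $X^\circ$ is an affine curve, $H^2(X^\circ,\Z/2)=0$. So $\rho$ lifts to an irreducible rank two sheaf $\cV$ with trivial determinant. By Artin--Schreier--Witt theory, an inertia character of $p$-power order at a point of $\mathbb P^1$ extends to a rank one sheaf which is lisse elsewhere. We shall twist $\cV$ by such sheaves.

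\emph{Type Ku.} At $\infty$ we have $\cV=\theta\oplus\theta\xi$, and we label the summands so that $\xi$ has exponent $-1/e_\infty$. After a twist, $\theta$ is tame, and $\cV$ is tame at $0$ with exponents $\alpha=\{\pm1/2e_0\}$. By Proposition \ref{p:inertia} and (H3), $\cV$ is a translate of $\cH(\alpha,\{b\})$, where $b$ is the exponent of $\theta$. Since $\det\cV$ is lisse on $\A^1$, its exponent at $\infty$ is zero. So $2b=1/e_\infty$.

For $p=2$ this determines $b$. For odd $p$ there are two solutions, and Table \ref{t:1} shows that $e_0=2$ or $e_\infty=2p$. The solutions are interchanged by the quadratic Kummer twist in the first case and by duality in the second. So we may take $\{b\}=\beta_0$.

Fix a nontrivial character $\psi_0$ of $\F_p$, and let $\cH_\mu$ be the sheaf formed with $\cL_{\psi_0(\mu x)}$, for $\mu\in\overline\F_p^\times$. Scaling the variables shows that $\cH_\mu$ is the translate of $\cH_1$ by $\mu$. So $\cV=\cH_\mu(\alpha,\beta_0)$ for some $\mu$, and $\mathrm{Fr}^*\cV=\cH_{\mu^{1/q}}(q\alpha,q\beta_0)$. Write $\mathrm{Fr}^*\cV\cong\cV\otimes\cM$. Both sides are tame at $0$ and have a tame line at $\infty$, so $\cM$ or $\cM\otimes\det\cV$ is a Kummer sheaf. By (H2) and (H3) we get \eqref{e:shift}, together with $\mu^q=\epsilon\mu$.

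Only one sign can satisfy \eqref{e:shift}. Otherwise $\alpha$ would be invariant under the shift by $1/e_\infty\ne0$. This forces both $e_0=2$ and $e_\infty=2p$, which does not occur. The permitted characters $\psi$ are the $\psi_0(\Tr(\mu'x))$ with $\mu'^q=\epsilon\mu'\neq0$. Since $\mu/\mu'\in\F_q^\times$, it suffices to rescale the coordinate.

\emph{Type Be.} The exponents $\{0,\pm1/e_0\}$ of $\Ad\rho$ at $0$ are stable under multiplication by $q$. So \eqref{e:shift} holds with $\epsilon=1$, and $s$ exists.

Let $p$ be odd. Wild inertia at $\infty$ acts on $\cV$ by $\theta\oplus\theta^{-1}$ and on $\Ad\rho$ by $1\oplus\theta^2\oplus\theta^{-2}$. So $\cV$, like $\Ad\rho$, has Swan conductor $1$. It is totally wild at $\infty$ and tame at $0$. By (H3) it is a Kummer twist of a translate of $\cH=\cH(\alpha,\emptyset)$.

Let $p=2$. Wild inertia acts through the Klein four group, so $\Ad\rho$ is totally wild at $\infty$, with Swan conductor $1$. The same holds for $\Ad\cH$. Indeed, inertia at $\infty$ acts irreducibly on $\cH$, as the slopes are $1/2$. So does wild inertia, because the tame quotient is procyclic without a quotient of order two. Hence the three slopes of $\Ad\cH$ lie in $(0,1/2]$, and their sum, an integer, is $1$. In particular $\Ad\cH$ is irreducible. By (H3), both adjoint sheaves are translates of $\cH(\{0,\pm1/e_0\},\emptyset)$.

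For every $p$, then, $\rho$ is the translate of the projectivization of $\cH$ by some $\mu$. By (H3) applied to $\Ad\rho$, this $\mu$ is unique. Both objects are defined over $\F_q$, so $\mu\in\F_q$.

\emph{Types We and Ai.} In type Ai, $\cV$ has slopes $3/2,3/2$ at $\infty$, by the argument just given for odd $p$. In type We, twist so that $\cV=\theta\oplus\theta\xi$ at $\infty$ with $\theta$ tame; the slopes are $0,2$. As $\det\cV$ has exponent zero, $\theta$ has order $3$. By relabelling the summands before twisting, we can make it either cubic character.

By Laumon's stationary phase theorem (\cite{La}, \cite[\S\S7.3--7.5]{K}), the Fourier transform of $\cV$ has rank one, is lisse on $\Gm$, and has Swan conductor $p$ at $\infty$. At $0$ it is lisse in type Ai and has monodromy $\theta^{-1}$ in type We. By Artin--Schreier--Witt theory it is
\begin{equation}\label{e:ASW}
\cL_\chi\otimes\cL_{\Psi(\mu x,\,g(x))},\qquad\mu\ne0,\quad\deg g<p,\quad g(0)=0,
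\end{equation}
for a unique pair $(\mu,g)$. If $p=3$, the substitution $x\mapsto x+t$ changes the quadratic coefficient of $g$ by $\pm\mu^3t$, and corresponds to an Artin--Schreier twist of $\cV$. So we may assume that $g$ is linear. By Fourier inversion, $\cV$ is then the pullback of $\cH$ by an affine map $\tau$.

We claim that no affine map $\sigma\ne1$ preserves the projectivization of $\cH$. Suppose that $\sigma^*\cH\cong\cH\otimes\cM$ with $\cM$ lisse of rank one on $\A^1$. In type Ai the slope of $\cM$ is an integer at most $3/2$, so $\cM=\cL_{\psi_0(t\lambda)}$. In type We the two characters of $\cH$ at $\infty$ have different exponents. So the tame characters correspond to each other, and $\cM$ is trivial. On the Fourier side, $\cM$ acts by a translation of $x$, the linear part of $\sigma$ rescales $x$, and the constant part of $\sigma$ adds a linear term to $g$. The uniqueness in \eqref{e:ASW} forces all three to be trivial. This proves the claim.

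The projectivization of $\cH$ is invariant under $\mathrm{Fr}$, since $\mathrm{Fr}^*\cH$ is $\cH$ or its dual. By the claim, $\tau$ equals its Frobenius conjugate. So it is defined over $\F_q$.
\end{proof}

\section{Contributions from the singular fibers}\label{s:5}
By Lemma \ref{l:desc} and Proposition \ref{p:iso}, the points of $X^\circ(\F_q)$ contribute $\sum_\lambda P_k(a(\lambda))$ to \eqref{e:GL}. It remains to identify the other cosets $C_x$ with the sets $C$ of \S\ref{ss:main}. If $I_xg$ is the coset for $r=1$, then $I_xg^r$ is the coset for general $r$. So we take $r=1$. Since $a(g)=a(g^{-1})$, sign conventions for Frobenius and reciprocity play no role.

\subsection{Cyclic inertia}
Let $x$ be the reduction of a surviving elliptic vertex, represented by $z\in\mathfrak H$ with stabilizer $\Gamma_z$. Consider the point $[z,1]$ of the limit of the curves of all levels. The vertex is $F$-rational. So for $\sigma\in\operatorname{Gal}(\overline F/F)$ we have $\sigma[z,1]=[z,g_\sigma]$, where $g_\sigma\in U$ normalizes $\Gamma_z$ and is unique modulo $\Gamma_z$. By Proposition \ref{p:inertia}, $I_x=\Gamma_z$. Reducing modulo $\fP$, we see that $C_x$ is the $\fl$-component of $\Gamma_zg_\sigma$, for any Frobenius element $\sigma$ at $\fP$.

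Suppose that $\sigma$ fixes $K_z$ and corresponds to the idele $y$ of $K_z$. Shimura's reciprocity law \cite{Sh} says that $\sigma[z,1]=[z,y]$. Hence $g_\sigma=\gamma^{-1}y$ for some $\gamma\in K_z^\times$. If $\p$ splits, take $y=\varpi$. Then $\gamma\in\varpi U$, and the $\fl$-component of $g_\sigma$ is $\gamma^{-1}$. This is the assertion of (i) in the split case.

The same formula shows that $\operatorname{Gal}(\overline F/K_z)$ maps, in the $\fl$-component, to the torus of $K_z$ modulo $\Gamma_z$. The image is infinite, since $\gamma/\bar\gamma$ is not a root of unity for a split prime. Conjugation by an element $\sigma$ which is nontrivial on $K_z$ inverts this map, because $y\bar y$ is central. So such a $\sigma$ maps to the nonidentity component of the normalizer of the torus, which consists of involutions. If $\p$ does not split, some Frobenius element at $\fP$ is nontrivial on $K_z$. This proves (i) in the nonsplit case.

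\subsection{Noncyclic inertia}
Let $x$ be the point of collision in type Be or Ai. Then $C_x$ is $I$ or $N(I)\setminus I$. Since $t_1(1)=0$, we have $m_U(2)=0$ for $r=1$. By \eqref{e:mass}, no $C_x$ contains the identity. So $C_x=N(I)\setminus I$. This proves (ii), and with it Theorem \ref{T1}. \qed

\section{Other quaternion algebras}\label{s:6}
\subsection{Proof of Theorem \ref{T2}}
Write $G_0=B_0^\times/F^\times$. By \eqref{e:mass} and \S\S\ref{s:4}--\ref{s:5},
\begin{equation}\label{e:S}
\cS_q(\varphi)=\sum_am_{U_0}(a)\varphi(a).
\end{equation}
By \eqref{e:ES} and \eqref{e:mass}, it suffices to show that $m_U=w_Um_{U_0}$ with $w_U$ as stated.

Since $D_0\mid D$, every CM extension of $F$ which embeds in $B$ embeds in $B_0$. So the elliptic classes of $G(F)$ form a subset of those of $G_0(F)$, with the same tori $G_\gamma$. On $G_\gamma(F_v)$ use the measure giving volume one to the image of the units of the maximal order of $F_v[\gamma]$. If a class does not occur in $G(F)$, then it does not occur in $G(F_v)$ for some $v\mid D$, and we take its orbital integral there to be zero.

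We compare the local orbital integrals. Let $v\nmid D_0\p$. The integral $O_\gamma(1_{U_{0,v}})$ is zero unless $\gamma$ can be scaled to be a unit of the maximal order of $F_v[\gamma]$. In that case $O_v[\gamma]$ has conductor $v^{n_v}$, with $n_v$ as in \eqref{e:M}. The vertices of the Bruhat--Tits tree fixed by $\gamma$ form one torus orbit for each order of conductor $v^j$, $0\le j\le n_v$. The orbit has weight $1$ for $j=0$ and $(Nv-\eta_v)Nv^{j-1}$ for $j\geq1$. Hence $O_\gamma(1_{U_{0,v}})=M_v\ge1$.

The same count applies at $\p$. The orbital integral of $t_r-N\p\,t_{r-2}$ is zero unless $\gamma$ has an integral representative whose norm has valuation $r$. It is then $1$ if this representative generates the maximal order, and $1-\eta_\p$ otherwise. In particular it is nonnegative, and it is the same for $G$ and $G_0$.

If $v\nmid D/D_0$, we may identify $G(F_v)$ with $G_0(F_v)$ so that $U_v\subset U_{0,v}$. With our normalization of measures,
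\[
0\le O_\gamma(1_{U_v})\le[U_{0,v}:U_v]\,O_\gamma(1_{U_{0,v}}).
\]
If $v\mid D/D_0$, let $U_v^1$ be the image of the units of the maximal order of $B_v$. It has index two in $G(F_v)$. So $O_\gamma(1_{U_v^1})$ is $1-\eta_v$ if $\gamma$ can be scaled to be a unit, and zero otherwise. The inequality therefore holds with the constant $2[U_v^1:U_v]$.

Consequently a class which contributes nothing to $m_{U_0}$ contributes nothing to $m_U$. For any other class, the ratio of the two contributions is
\begin{equation}\label{e:w}
\prod_{v\neq\p}\frac{O_\gamma(1_{U_v})}{O_\gamma(1_{U_{0,v}})}.
\end{equation}
The factor at $v$ is $1$ whenever $(B_v,U_v)\cong(B_{0,v},U_{0,v})$, and the product is bounded in terms of $U$. For $a\ne\pm2$ it defines $w_U(a)$. We put $w_U(2)=\chi(U)/\chi(U_0)$. We let $w_U(-2)$ be the average of \eqref{e:w} over the classes of involutions, weighted by their contributions to $m_{U_0}(-2)$. This proves \eqref{e:T2}. Assertion (1) follows by summing \eqref{e:mass} over $a$.

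We next check \eqref{e:Eichler}. The factors at $v\mid D/D_0$ were just computed. For $v\mid D_0$ we have $U_{0,v}=G(F_v)$, and $U_v$ is its subgroup of index two on which the norm has even valuation. The norm of $\gamma$ is $a+2$ modulo squares, which gives the first product. For $v\mid\mathfrak n$ we count fixed oriented edges. A vertex with $j<n_v$ has $Nv+1$ fixed neighbors. A vertex with $j=n_v$ has one if $n_v>0$, and $1+\eta_v$ if $n_v=0$. The total is $2M_v-(1-\eta_v)$.

For (2), the test function at $\p$ is the characteristic function of the double coset of $\diag(\varpi_\p^r,1)$ for $\Gamma_0(\p^e)$. It vanishes at $1$. Its orbital integral counts the oriented paths of length $e$ which $\gamma$ moves $r$ steps forward along a line. Such paths exist only if $\gamma$ is split with $\ord_\p a(\gamma)=-r$. They then lie on the axis of $\gamma$ and form one orbit, of weight $1$. So this function has the same orbital integrals as $t_r-N\p\,t_{r-2}$ on split classes, and has orbital integral zero on the others. The hyperbolic term is unchanged, and (2) follows from \eqref{e:ES}. \qed

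\begin{remark}\label{r:1}
If $D_0=1$, then $F$ has narrow class number one. Only one class of involutions can then contribute, namely that of $\sqrt{-\varpi^r}$ for a totally positive generator $\varpi$ of $\p$. So \eqref{e:Eichler} also holds for $a=-2$, with $K=F(\sqrt{-\varpi^r})$.
\end{remark}

\subsection{Proof of Theorem \ref{T3}}
Clearly (2) implies (1). Theorem \ref{T2} shows that (3) implies (2): take $L$ to contain $F$ and enough roots of unity, so that $\epsilon=1$ and $s=0$. For the remaining implication we examine which data can contribute to \eqref{e:def}.

Let $(\alpha,\beta)$ consist of two disjoint pairs with common denominator $M$. Let $\Delta\subset\PGL(\Q(\zeta_M))$ be the projective monodromy group of the corresponding Gauss equation. Let $p\equiv1\pmod M$, and put $a(\lambda)=p^{-3}|H_p(\alpha,\beta;\lambda)|^2-2$. An element $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ with $\sigma\zeta_M=\zeta_M^j$ carries $\Delta$ and $a(\lambda)$ to the objects attached to $(j\alpha,j\beta)$. Normalize $\ord_\fP p=1$.

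\begin{lemma}\label{l:parity}
If $a(\lambda)\ne-2$, then $\ord_\fP(a(\lambda)+2)$ is odd exactly when $\Delta$ is unbounded in $\PGL(\CC)$.
\end{lemma}

\begin{proof}
Substitute $x_i=t_iy_i$ and sum over $y_1,y_2$. This writes $H_p$ as the product of two nontrivial Gauss sums and
\[
E=\sum_{t_1t_2=\lambda}\ \prod_{i=1}^2\chi_{\alpha_i}(t_i)\chi_{\beta_i-\alpha_i}(t_i-1)\in\Z[\zeta_M].
\]
This is the sum of a tame character on $\mathbb P^1$ ramified at four points, with exponents
\[
(\mu_1,\dots,\mu_4)=(\beta_1-\alpha_1,\ \alpha_2-\beta_1,\ \beta_2-\alpha_2,\ \alpha_1-\beta_2).
\]
Its $L$-function is $1+ET+\delta T^2$, and $a(\lambda)+2=|E|^2/p=E^2/\delta$. By the functional equation, $p\delta$ is a root of unity times the product of the four local Gauss sums. Stickelberger's theorem gives $\ord_\fP\delta=\sum_i\langle\pm\mu_i\rangle-1$, with a common sign, where $\langle\ \rangle$ is the fractional part. The sum of the fractional parts is $1$ or $3$ if $\alpha$ and $\beta$ interlace on the circle, and is $2$ otherwise. By \cite[\S4]{BH}, they interlace exactly when the invariant hermitian form is definite, that is, when $\Delta$ is bounded.
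\end{proof}

\begin{prop}\label{p:conv}
Fix $B$, $U$ and $(\alpha,\beta)$. Let $q=p$ tend to infinity through the primes split completely in $F(\zeta_M)$. One of the following holds.
\begin{enumerate}
\item Only $o(p)$ values of $\lambda$ satisfy $a(\lambda)\ne\pm2$ and $m_U(a(\lambda))\ne0$.
\item Table \ref{t:1} has a row $(F,D_0)$ such that, for $v\mid D_0$, no $a(\lambda)^2-4$ is a nonzero square in $F_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) fails. Then for some large $p$ there is a value $a=a(\lambda)\neq\pm2$ with $m_U(a)\ne0$. So $a\in F$, and $a+2$ is, modulo squares, the norm of an element which is conjugate into the support of $T_\p$. Among the primes above $p$, it has odd valuation at $\p$ only. Apply Lemma \ref{l:parity} to all conjugate data. Since $p$ splits completely in $F$, we obtain
\begin{equation}\label{e:unb}
\sigma\Delta\text{ is unbounded}\iff\sigma|_F=\mathrm{id}.
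\end{equation}

In particular $\Delta$ is infinite. It is irreducible, and is generated by three elements with product one, each unipotent or of finite order. A dihedral group with such generators is finite, so $\Delta$ is Zariski dense. Let $F'$ be the field generated by the $a(g)$, $g\in\Delta$. An automorphism $\sigma$ fixes $F'$ exactly when the projective monodromy representation is isomorphic to its $\sigma$-conjugate. So $F\subset F'$ by \eqref{e:unb}.

Suppose that some $\sigma$ fixes $F$ but not $F'$. By Goursat's lemma, the two representations together have Zariski dense image in $\PGL\times\PGL$. The associated sheaves in characteristic $p$ are tame with three singular points and have this geometric monodromy, as in \S\ref{ss:rigid}. Deligne's theorem \cite{D2} gives
\[
\sum_\lambda P_k(a(\lambda))P_l(\sigma a(\lambda))=O_{k,l}(\sqrt p)\qquad\text{for even }(k,l)\ne(0,0).
\]
So the pairs $(a(\lambda),\sigma a(\lambda))$ are equidistributed for a product of two measures without atoms. Only $o(p)$ of them lie on the diagonal, so only $o(p)$ of the $a(\lambda)$ lie in $F$. This would give (1). Therefore $F'=F$.

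The $a(g)$ are now integers of $F$ whose other conjugates are bounded, so they form a discrete set. As its hermitian form is indefinite, $\Delta$ is conjugate to a subgroup of $\mathrm{PSL}_2(\R)$. It is Zariski dense but not dense, hence discrete. A finitely generated nonelementary Fuchsian group which is not a triangle group has nontrivial deformations preserving its elliptic and parabolic classes. So $\Delta$ is a triangle group, by rigidity. Its invariant trace field is $F$, its traces are integral, and \eqref{e:unb} holds; by \cite{T1} it is arithmetic. Hence it is commensurable with the group of a row $(F,D_0)$ and lies in the commensurator $G_0(F)$.

Let $v\mid D_0$, and choose $\CC\cong\overline\Q_\ell$ inducing $v$. The geometric projective monodromy group of $\cH(\alpha,\beta)$ is the closure of $\Delta$ in $G_0(F_v)$. A Frobenius element normalizes this Zariski dense subgroup. It is therefore fixed by $\operatorname{Gal}(\overline F_v/F_v)$, and lies in $G_0(F_v)$. A noncentral element of the division algebra $B_{0,v}$ has irreducible characteristic polynomial. This gives (2).
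\end{proof}

Now suppose that $X_U$ has a hypergeometric trace formula and that (3) fails. Then $F\ne\Q$, so there is no hyperbolic term. Choose a nonempty finite set $R$ of primes not dividing $D$ which contains a prime factor of $D_0$ for each row $(F,D_0)$, if there is any.

Choose $h_0,\dots,h_J\in\prod_{v\in R}U_v$, with components of the form $\diag(x,x^{-1})$, and a level $U'$ normal in $U$ and equal to it outside $R$. We can do this so that:
\begin{itemize}
\item $a(g)^2-4$ is a nonzero square for all $g\in h_{j,v}U_v'$ and $v\in R$;
\item for each $v\in R$, the sets $a(h_{j,v}U_v')$, $0\le j\le J$, are pairwise disjoint.
\end{itemize}
Let $p$ be large and split completely in $L$, in $F$, in the cyclotomic fields of the data, and in the field of definition of the components of $X_{U'}$. Let $f$ be the test function of $T_\p$, and $f_j$ its restriction to the set where $g_v\in h_{j,v}U'_v$ for all $v\in R$. Then $0\le m_{f_j}\le m_U$, and the supports $\Omega_j$ of the $m_{f_j}$ are disjoint.

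The function $f_j$ acts at level $U'$ as $[U:U']^{-1}h_jT_\p$. Since $h_j$ has square determinant, it fixes every component, and by the choice of $p$ the operator $T_\p$ acts on $H^0$ by $p+1$. Its eigenvalues on $S_2(U')$ have absolute value at most $2\sqrt p$, by (A2) and Weil's bound. So \eqref{e:ES} with $k=0$ gives
\[
\sum_{a\in\Omega_j}m_U(a)\ \ge\ \sum_am_{f_j}(a)\ \ge\ \frac{p+1}{[U:U']}-O(\sqrt p).
\]
Some $\Omega_j$ contains none of the at most $J$ numbers $x_l+x_l^{-1}$ from \eqref{e:def}. Comparing coefficients in \eqref{e:def} and \eqref{e:ES}, we get for this $j$
\[
\sum_{a\in\Omega_j}m_U(a)\le J\sum_i\#\{\lambda:a_i(\lambda)\in\Omega_j\}.
\]
Each count on the right is $o(p)$ in case (1) of Proposition \ref{p:conv}, and is zero in case (2) by the choice of $R$. This contradiction proves Theorem \ref{T3}. \qed

\section{Verification in low weight}\label{s:7}
The following computations are not used in the proofs. Together with the example in \S\ref{ss:main}, they test each wild type and the weights $w_U$.

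\begin{example}[Type Be]
Take $\Gamma=(2,3,\infty)$ and $q=2$. Then $H_2(1)=1$, $a(1)=-3/2$ and $P_{10}(-3/2)=23/32$. The set $S_4\setminus A_4$ contributes $0$ for $k=10$, and the cusp contributes $1/32$. This gives $\tau(2)=-24$.
\end{example}

\begin{example}[Type Ku]
Take $\Gamma=(2,6,\infty)$ and $q=2$. Here $\epsilon=-1$, $\alpha=\{0,0\}$, $\beta=\{1/3\}$ and $H_4(1)=2$, so $a(1)=-1/2$. For $k=6$ the right side of Theorem \ref{T1} is $\frac18-1+\frac18=-\frac68$. The newform of weight $8$ and level $3$ has second coefficient $6$.
\end{example}

\begin{example}[Type We]
Take $\Gamma=(2,4,12)$ and $q=2$. The two sums $H_4(\lambda)$ are $1\pm\sqrt3$. For $k=2,4,6,8$ the right side of Theorem \ref{T1} is $0,0,-\frac32,0$. The spaces $S_{k+2}(\Gamma)$ have dimensions $0,0,1,0$.
\end{example}

\begin{example}[Discriminant $10$]
Take $F=\Q$, $D_0=1$, $D=10$ and $q=3$, with $U$ given by the units of a maximal order. This curve is not commensurable with a triangle curve. The two sums give $a=-\frac53,-\frac23$. The singular set gives $a=1,-2$, with masses $\frac13,\frac23$. By \eqref{e:Eichler} and Remark \ref{r:1}, the four weights are $0,2,4,1$. So $\#X_U(\F_3)=4$, as it must be in genus zero. For $k=2$ the right side of \eqref{e:T2} is $\frac83$, and the newform of weight $4$ and level $10$ has third coefficient $-8$.
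\end{example}

\begin{thebibliography}{99}
\small
\bibitem{AO} S. Ahlgren and K. Ono, \emph{Modularity of a certain Calabi--Yau threefold}, Monatsh. Math. 129 (2000).
\bibitem{Ar} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989).
\bibitem{Be} J. Bertin, \emph{Obstructions locales au rel\`evement de rev\^etements galoisiens de courbes lisses}, C. R. Acad. Sci. Paris 326 (1998).
\bibitem{Bk} F. Beukers, \emph{Fields of definition of finite hypergeometric functions}, arXiv:1805.02863.
\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
\bibitem{C1} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem{C2} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
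\bibitem{DFLST} A. Deines, J. Fuselier, L. Long, H. Swisher and F.-T. Tu, \emph{Generalized Legendre curves and quaternionic multiplication}, arXiv:1412.6906.
\bibitem{D1} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp. 355 (1969).
\bibitem{D2} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. (2004).
\bibitem{Fu} J. Fuselier, \emph{Traces of Hecke operators in level 1 and Gaussian hypergeometric functions}, arXiv:1109.3362.
\bibitem{GPR} F. Golfieri Madriaga, A. Pacetti and F. Rodriguez Villegas, \emph{On rank 2 hypergeometric motives}, arXiv:2603.17978.
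\bibitem{Ha} C. D. Haessig, \emph{Kloosterman sums and Hecke polynomials in characteristics 2 and 3}, arXiv:2012.00570.
\bibitem{HLLT} J. W. Hoffman, W.-C. W. Li, L. Long and F.-T. Tu, \emph{Traces of Hecke operators via hypergeometric character sums}, arXiv:2408.02918.
\bibitem{Ih} Y. Ihara, \emph{Hecke polynomials as congruence $\zeta$ functions in elliptic modular case}, Ann. of Math. 85 (1967).
\bibitem{K} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.
\bibitem{KL} N. Katz and R. Livn\'e, \emph{Sommes de Kloosterman et courbes elliptiques universelles en caract\'eristiques 2 et 3}, C. R. Acad. Sci. Paris 309 (1989).
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton, 1985.
\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
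\bibitem{Le} C. Lennon, \emph{A trace formula for certain Hecke operators and Gaussian hypergeometric functions}, arXiv:1003.1157.
\bibitem{NS} A. Nagano and H. Shiga, \emph{To the Hilbert class field from the hypergeometric modular function}, arXiv:1511.02941.
\bibitem{Oh} M. Ohta, \emph{On $\ell$-adic representations attached to automorphic forms}, Japan. J. Math. 8 (1982).
\bibitem{Sh} G. Shimura, \emph{Construction of class fields and zeta functions of algebraic curves}, Ann. of Math. 85 (1967).
\bibitem{T1} K. Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan 27 (1975).
\bibitem{T2} K. Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).
\end{thebibliography}
\end{document}
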